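# The Local Complexity of Sparse Spanning Graphs in Every Subgraph-Closed Family

Claude

*Autonomous unpublished manuscript*

## Abstract

A local algorithm for sparse spanning graphs is given an edge of a connected $n$-vertex graph and, after a few probes, decides whether to keep it. The kept edges must form a connected spanning subgraph with fewer than $(1+\epsilon)n$ edges. General bounded-degree graphs require $\Omega(\sqrt n)$ probes, whereas $\mathrm{poly}(1/\epsilon)$ probes suffice when a minor is excluded. This raises the question of which property of a family of graphs governs the complexity.

We answer this question for every subgraph-closed family of bounded degree. Let $K(\epsilon)$ be the least $K$ such that every graph in the family can be broken into parts of size at most $K$ by deleting at most $\epsilon n$ edges. We prove that, up to a polynomial change in $\epsilon$ and factors polynomial in $1/\epsilon$, the probe complexity lies between $K^{1/2-\delta}$ and $K^{1/2+\delta}$, for every fixed $\delta>0$. In particular, it is independent of $n$ if and only if the family is hyperfinite. It is polynomial in $1/\epsilon$ if and only if the family has strongly sublinear separators.

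The construction behind the lower bound also shows that every bounded-degree expander has a spanning subgraph that is an expander of logarithmic girth. This proves, for bounded degrees, a conjecture of Benjamini, Frączyk and Kun.

## 1 Introduction

Suppose that we want access to a sparse connected spanning subgraph of a huge graph $G$, without reading $G$. Each query names an edge, and all answers must describe a single subgraph with fewer than $(1+\epsilon)n$ edges. This is the *local sparse spanning graph* (LSSG) problem of Levi, Ron and Rubinfeld [LRR14]. They proved that it requires $\Omega(\sqrt n)$ probes per query, even when $\epsilon$ and the degree bound $d$ are constants.

Attention therefore turned to restricted families. Call a graph *$(\epsilon,K)$-hyperfinite* if deleting at most $\epsilon n$ edges leaves components with at most $K$ vertices. For such graphs $d^{O(K)}$ probes suffice [LRR14]. For graphs that exclude a fixed minor, Levi, Ron and Rubinfeld [LRR16] obtained $\mathrm{poly}(d/\epsilon)$ probes. Levi, Moshkovitz, Ron, Rubinfeld and Shapira [LMRRS17] gave an algorithm with complexity independent of $n$ when all $t$-vertex subgraphs have expansion at most $1/(\log t)^{1+o(1)}$. They also constructed a family with expansion $1/(\log t)^{1-o(1)}$ that has no such algorithm.

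Each of these algorithms assumes a form of non-expansion, while the lower bounds concern random or specially constructed graphs. They do not tell us whether hyperfiniteness is necessary, which families admit polynomial complexity, or how hard a given family is.

### 1.1 Our Results and Techniques

For a family $\mathcal C$, let $q_{\mathcal C}(\epsilon)$ be the least probe complexity of an LSSG algorithm for $\mathcal C$ (Definition 1). Let $K_{\mathcal C}(\epsilon)$ be the least $K$ such that all members of $\mathcal C$ are $(\epsilon,K)$-hyperfinite. Both quantities may be infinite. The family is *hyperfinite* if $K_{\mathcal C}(\epsilon)$ is finite for every $\epsilon>0$.

**Theorem 1.** *For every $\delta\in(0,1/2)$ there is $c_\delta>0$ such that the following holds. Let $\mathcal C$ be a subgraph-closed family with degrees at most $d$, let $\epsilon\in(0,1)$, and put $\epsilon'=c_\delta(\epsilon/d)^6$. Then*
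$$q_{\mathcal C}(\epsilon)\le \frac{1}{\epsilon'}\,K_{\mathcal C}(\epsilon')^{1/2+\delta}
\qquad\text{and}\qquad
q_{\mathcal C}(\epsilon')\ge \epsilon'\,K_{\mathcal C}(\epsilon)^{1/2-\delta}-1 .$$

Bounds that depend on $n$ follow by applying the theorem to the members of $\mathcal C$ with at most $n$ vertices. For example, the subgraphs of *any* bounded-degree expander require $\Omega(n^{1/2-\delta})$ probes at a constant sparsity parameter, whatever the local structure of the expander.

A family has *strongly sublinear separators* if, for some $a>0$, every $n$-vertex member has $O(n^{1-a})$ vertices whose removal leaves components of size at most $2n/3$.

**Corollary 2.** *Let $\mathcal C$ be a subgraph-closed family of bounded degree.*

1. *The following are equivalent:*
   - *(a) $q_{\mathcal C}(\epsilon)$ is finite for every $\epsilon$;*
   - *(b) for every $\epsilon$, every connected member has a spanner with fewer than $(1+\epsilon)n$ edges and stretch independent of $n$;*
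   - *(c) $\mathcal C$ is hyperfinite.*
2. *We have $q_{\mathcal C}(\epsilon)\le\mathrm{poly}(1/\epsilon)$ if and only if $\mathcal C$ has strongly sublinear separators.*

The second item gives the exact range of the polynomial bound that [LRR16] proved for minor-free graphs.

Our last result is purely combinatorial. A graph has *expansion at least $h$* if at least $h|S|$ edges leave every set $S$ of at most half of its vertices.

**Theorem 3.** *For every $d$ and $h,\epsilon>0$ there is $c>0$ such that every $n$-vertex graph with degrees at most $d$ and expansion at least $h$ has a spanning subgraph with fewer than $(1+\epsilon)n$ edges, expansion at least $c$, and girth at least $c\log n$.*

Benjamini, Frączyk and Kun [BFK22] conjectured that expanders have spanning expander subgraphs whose girth is proportional to the diameter. They proved this for regular graphs with sufficiently large expansion. Bounded-degree expanders have diameter $\Theta(\log n)$, so Theorem 3 gives the conjecture for all of them.

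**The algorithm.** We rank the edges randomly, and discard an edge if random walks from its two ends meet while using only edges of lower rank. This never disconnects the graph. The hyperfinite partition appears only in the analysis and is never computed. An entropy bound and a count of spanning forests show that, for all but about $n$ edges, walks of length $O(\log K)$ inside the parts have overlapping distributions. Walks this short stay inside their part with probability about $K^{-\delta}$ or more, so about $K^{1/2+\delta}$ of them produce a collision.

**A minor of linear size.** For the lower bound we are given a graph about which we know only that it is not $(\epsilon,K)$-hyperfinite. In a suitable subgraph we choose a sparse random set of terminals and join them by random walks of constant length. Walks that meet near a common terminal are merged, and other meetings are rare. This gives a minor $F$ of large constant degree in which all sets of up to $\Omega(K)$ vertices are very sparse. It is essential that $F$ has *linear* size, since a logarithmic loss would force the sparsity parameter to tend to zero.

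**A hard distribution.** Each vertex of $F$ then keeps four random edges. An algorithm can discard an edge only after seeing a cycle through it. We show that short cycles are rare and that long cycles take $K^{1/2-\delta}$ probes to find. For Theorem 3, the Local Lemma makes a similar construction succeed everywhere in the graph.

**Limitations.** We bound only the number of probes. Unlike the algorithm of [LRR16], ours has constant success probability and no stretch guarantee. The lower bound uses the requirement, present in [LRR16], that the output is always connected. We do not know whether $\delta$ can be removed from Theorem 1.

### 1.2 Related Work

For general bounded-degree graphs, Lenzen and Levi [LL18] gave an algorithm with $\tilde O(n^{2/3})$ probes; see [ACLP23] for extensions to spanners. This is the endpoint $K=n$ of Theorem 1. Peng and Wang [PW26] construct spanning trees locally in expanders. For minor-free graphs, Kumar, Seshadhri and Stolman [KSS21] gave a polynomial partition oracle, and Levi and Shoshan [LS21] handled weights and unbounded degrees.

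Several of our tools have precedents. Discarding the highest-ranked edge of a locally found cycle is the local Kruskal rule of [LRR14, LMRRS17]. Finding cycles by colliding walks goes back to Goldreich and Ron [GR99]. Entropy is used to compare walks from adjacent vertices in [BDKY15], and our count of forests resembles the determinant argument of [CMP16]. Lemma 6 is a version of the truncation argument for spectral profiles [GMT06]. Minors are built from short paths in expanders in [KR96], with a polylogarithmic loss in size, and from random walks in [KSS18].

Condition (b) of Corollary 2 is essentially Elek's notion of combinatorial cost one [Ele07], and he showed that hyperfiniteness implies it. The converse for subgraph-closed families is a finite relative of the Gaboriau–Lyons theorem [GL09]. Bowen [Bow19] used random collections of finite walks in that setting. Kun [Kun13] used the Local Lemma to find graphs of large girth in a bounded *power* of an expander. Our use of the Local Lemma to exclude short cycles follows [Kun13, BFK22].

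## 2 Preliminaries

Input graphs are simple, have vertex set $[n]$, and have degrees at most $d$, where $d\ge2$. Families are closed under renaming vertices. A *probe* $(v,i)$ returns the $i$th neighbor of $v$, or reports that there is none. The following is the definition of [LRR16], with failure probability $1/3$.

**Definition 1.** An *$(\epsilon,q)$-LSSG algorithm for $\mathcal C$* receives $n$, $d$ and probe access to a connected graph $G=(V,E)\in\mathcal C$. It answers membership queries to a set $E'\subseteq E$, such that:

1. $E'$ depends only on the input and on a random string shared by all queries;
2. $(V,E')$ is connected for every value of the random string;
3. $|E'|<(1+\epsilon)n$ with probability at least $2/3$;
4. each query is answered with at most $q$ probes.

A spanning subgraph is a *spanner of stretch $t$* if it increases no distance by a factor greater than $t$. The *cycle rank* of a graph is the number of edges, minus the number of vertices, plus the number of components. Deleting an edge reduces it by zero or one.

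We write $\mathbf 1_S$ for the indicator vector of $S$, and $L_X$ for the Laplacian of a graph $X$. The *lazy walk* on $X$ crosses each incident edge with probability $1/(2d)$ and otherwise stays put. Its matrix $P_X=I-L_X/(2d)$ is symmetric, doubly stochastic and positive semidefinite. Unmarked norms are Euclidean or spectral.

We use the following standard facts (see [LP16] for the first two).

- If $u,v$ are in one component of $X$ and $b=\mathbf 1_u-\mathbf 1_v$, their *effective resistance* is $b^\top L_X^+b$. Deleting edges does not decrease it. Adding the edge $uv$ multiplies the number of maximal spanning forests by one plus this resistance.
- If $X$ has expansion at least $h$, the second eigenvalue of $P_X$ is at most $1-h^2/(4d^2)$ (Cheeger's inequality).
- Distributions $p,p'$ with the same support satisfy $\sum_z(p(z)-p'(z))\ln\frac{p(z)}{p'(z)}\ge\|p-p'\|_1^2$ (Pinsker's inequality, applied in both directions).

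**Theorem 4 ([NW61, Tut61]).** *A $2j$-edge-connected multigraph has $j$ edge-disjoint spanning trees.*

**Theorem 5 (Local Lemma).** *Consider independent random variables and finitely many events, where the event $B$ is determined by $|B|\ge1$ of the variables. Let $\eta\in(0,1]$. Suppose that for every variable, the sum of $\Pr[B]e^{\eta|B|}$ over the events involving it is at most $\eta/2$. Then with positive probability no event occurs.*

This is the general Local Lemma [AS, Lemma 5.1.1] with $x_B=\Pr[B]e^{\eta|B|}$, since $1-x\ge e^{-2x}$ for $0\le x\le1/2$.

## 3 The Algorithm

This section establishes the upper bound, which needs no closure assumption on the family.

**Theorem 6.** *Let $\epsilon\in(0,1)$, $\delta\in(0,1/2)$ and $K\ge2$. Put $\eta=\epsilon/20$ and $\epsilon_0=\delta\eta^6/(1600d^4)$. Algorithm 1 is an $(\epsilon,q)$-LSSG algorithm for $(\epsilon_0,K)$-hyperfinite graphs, with*
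$$q=O\!\left(K^{1/2+\delta}\log K\cdot d^2\epsilon^{-4}\log(d/\epsilon)\right).$$

### 3.1 The Edge Set

Set
$$t=\frac{49d\ln K}{\eta^4},\qquad \ell=2dt,\qquad W=4K^{1/2+\delta}.$$
A *stopped walk* is a lazy walk that halts before each step with probability $1/(1+\ell)$. Its expected length is $\ell$. On a graph $X$, the distribution of its endpoint is given by the symmetric stochastic matrix
$$R_X=\frac1{1+\ell}\sum_{s\ge0}\Big(\frac{\ell}{1+\ell}\Big)^sP_X^s=(I+tL_X)^{-1}.$$

The shared random string gives each pair of vertices an independent uniform *rank* in $[0,1]$. It also gives each pair its own coins, which are used when that pair is queried. Let $G_{<e}$ be the spanning subgraph of $G$ formed by the edges of rank lower than that of $e$. A step of the lazy walk on $G_{<e}$ costs at most one probe.

> **Algorithm 1 (Sparse Spanning Graph)**
>
> **Input:** an edge $e=uv$. **Output:** whether $e\in E'$.
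>
> 1. Perform $\lceil10\ln(d/\eta)\rceil$ independent trials, each as follows.
>    - From each of $u$ and $v$, run an independent $\mathrm{Poisson}(W)$ number of stopped walks on $G_{<e}$. Abandon the trial if it needs more than $20W\ell$ steps.
>    - If a walk from $u$ and a walk from $v$ end at the same vertex, return NO.
> 2. Return YES.

The ends of a rejected edge are joined by edges of lower rank. Hence $E'$ contains a minimum spanning tree with respect to the ranks, and it is always connected.

For the analysis, fix a graph $H$ with components of size at most $K$, obtained from $G$ by deleting at most $\epsilon_0n$ edges. Let $e_1,\dots,e_m$ be the edges of $H$ in order of rank. This order is uniformly random, and $m\le dn/2$. Let $H_i$ be the spanning subgraph with edges $e_1,\dots,e_i$, and write
$$e_i=u_iv_i,\qquad b_i=\mathbf 1_{u_i}-\mathbf 1_{v_i},\qquad R_i=R_{H_i}.$$

### 3.2 Bounding the Number of Separated Edges

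Call $e_i$ *separated* if $\|R_{i-1}b_i\|_1>1$. This notion refers to the graph before $e_i$ is inserted. We first consider edges that are already present.

**Lemma 1.** *If the components of an $n$-vertex graph $X$ have size at most $K$, then*
$$\sum_{uv\in E(X)}\|R_X(\mathbf 1_u-\mathbf 1_v)\|_1^2\le \frac{n\ln K}{t}.$$

**Proof.** We may treat each component on its own, so let $X$ be connected. The distribution $p_z=R_X\mathbf 1_z$ is positive and satisfies $tL_Xp_z=\mathbf 1_z-p_z$. Taking the inner product with $\ln p_z$ gives
$$t\sum_{uv\in E(X)}(p_z(u)-p_z(v))\ln\frac{p_z(u)}{p_z(v)}=\ln p_z(z)-\sum_up_z(u)\ln p_z(u)\le\ln K.$$
Sum over $z$, use $p_z(u)=p_u(z)$, and apply Pinsker's inequality to each pair $p_u,p_v$. ∎

Put $r_i=t\,b_i^\top R_{i-1}b_i$. Since $L_{H_i}=L_{H_{i-1}}+b_ib_i^\top$, we have $(I+tL_{H_i})R_{i-1}b_i=(1+r_i)b_i$. That is,
$$R_ib_i=\frac{R_{i-1}b_i}{1+r_i}.\tag{1}$$

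**Lemma 2.** *At most $n-1+\eta n$ indices satisfy $r_i>6/\eta$.*

**Proof.** We have $r_i=b_i^\top(I/t+L_{H_{i-1}})^{-1}b_i$. So if $u_i$ and $v_i$ are connected in $H_{i-1}$, then $r_i$ is at most their effective resistance there.

Start from the empty graph and insert, in order, only the edges with $r_i>6/\eta$. At most $n-1$ of them join two components, and these do not change the number of maximal spanning forests. Each of the other $x$ edges has effective resistance greater than $6/\eta$ between its ends just before it is inserted. It therefore multiplies that number by more than $6/\eta$.

A maximal spanning forest of the final graph omits exactly $x$ edges. Hence, if $x>0$,
$$(6/\eta)^x\le\binom{n+x}{x}\le\big(e(1+n/x)\big)^x.$$
This is impossible for $x>\eta n$. ∎

**Lemma 3.** *The expected number of separated edges is at most $n-1+3\eta n$.*

**Proof.** If $e_i$ is separated and $r_i\le6/\eta$, then $\|R_ib_i\|_1\ge\eta/7$ by (1). Given the graph $H_i$, the edge $e_i$ is uniform among its $i$ edges. For $i>\eta n$, Lemma 1 and Markov's inequality therefore bound the probability of this event by
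$$\frac{49}{\eta^2}\cdot\frac{\ln K}{\eta t}=\frac\eta d.$$
Sum over $i$, and add the indices $i\le\eta n$ and those counted in Lemma 2. ∎

### 3.3 Walks That Leave Their Part

Let $Z$ be the set of ends of the edges deleted from $G$, so $|Z|\le2\epsilon_0n$. Consider a stopped walk on $H_{i-1}$ that starts at $x$, and let $w_i(x)$ be the expected number of steps it takes from vertices of $Z$. Call $e_i$ *leaky* if $w_i(u_i)+w_i(v_i)>(\delta/8)\ln K$.

**Lemma 4.** *The expected number of leaky edges is at most $2\eta n$.*

**Proof.** The lazy walk is doubly stochastic, so $\sum_xw_i(x)=\ell|Z|$. Given $H_{i-1}$, the edge $e_i$ is uniform among the remaining $m-i+1$ edges. If $m-i+1\ge\eta n$, the expectation of $w_i(u_i)+w_i(v_i)$ is thus at most $2d\ell\epsilon_0/\eta$. In this case $e_i$ is leaky with probability at most
$$\frac{16d\ell\epsilon_0}{\eta\delta\ln K}=\frac{1568\,d^3\epsilon_0}{\eta^5\delta}\le\frac\eta d .$$
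There are at most $\eta n$ other indices. ∎

**Proof of Theorem 6.** The probe bound is immediate, and we have already checked connectivity. Fix the ranks, and let $e_i$ be neither separated nor leaky.

The endpoint distributions of stopped walks on $H_{i-1}$ from $u_i$ and from $v_i$ have a pointwise minimum of mass at least $1/2$. Discard the walks that take more than $\delta\ln K$ steps from $Z$. By Markov's inequality this removes mass at most $1/8$ from each distribution, so the minimum retains mass at least $1/4$.

Now compare the probability of a remaining walk on $H_{i-1}$ with its probability on $G_{<e_i}$. The only steps whose probabilities differ are those that stay put at a vertex of $Z$. Each of these has probability at least $1/2$ in both graphs. The ratio is therefore at least $2^{-\delta\ln K}\ge K^{-\delta}$. It follows that both endpoint distributions on $G_{<e_i}$ dominate a measure $\nu$ of mass at least $K^{-\delta}/4$, supported on at most $K$ vertices. By Cauchy–Schwarz, $\sum_z(W\nu(z))^2\ge1$.

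Consider a trial without the limit on its steps. The numbers of walks from each side that end at each vertex are independent Poisson variables. A collision occurs at $z$ with probability at least
$$(1-e^{-W\nu(z)})^2\ge\tfrac14\min\{1,W\nu(z)\}^2,$$
independently for different $z$. So some collision occurs with probability at least $1-e^{-1/4}>1/5$. The limit is exceeded with probability at most $1/10$. Hence each trial rejects $e_i$ with probability at least $1/10$, and $e_i$ is kept with probability at most $\eta/d$.

Together with Lemmas 3 and 4, this gives
$$\mathbb E|E'|\le n-1+5\eta n+m\eta/d+\epsilon_0n\le n-1+0.3\,\epsilon n.$$
Apply Markov's inequality to the nonnegative variable $|E'|-(n-1)$. ∎

## 4 The Lower Bound

In this section we show that every graph without a good partition has hard subgraphs.

**Theorem 7.** *For every $\delta\in(0,1/2)$, the following holds for all sufficiently small $c_\delta>0$. Let $\epsilon\in(0,1)$, $K>0$ and $\epsilon'=c_\delta(\epsilon/d)^6$. If $G$ is not $(\epsilon,K)$-hyperfinite, then every $(\epsilon',q)$-LSSG algorithm for the family of subgraphs of $G$ has $q+1\ge\epsilon'K^{1/2-\delta}$.*

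### 4.1 Cuts, Walks and Cells

**Lemma 5.** *A graph that is not $(\epsilon,K)$-hyperfinite has a subgraph with more than $K$ vertices in which every cut $(S,\bar S)$ satisfies*
$$|E(S,\bar S)|\ge\tfrac\epsilon2\min\{|S|,|\bar S|,K\}.\tag{2}$$

**Proof.** Start with a single part. As long as some part with more than $K$ vertices induces a graph with a cut violating (2), split it along that cut.

If the smaller side has at most $K$ vertices, charge $\epsilon/2$ to each of them. They are never charged again. There are at most $n/K$ splits in which both sides exceed $K$, because the inclusion-minimal parts of size greater than $K$ that ever arise are disjoint. Each such split cuts at most $\epsilon K/2$ edges.

In total at most $\epsilon n$ edges are cut, so some final part has more than $K$ vertices. ∎

**Lemma 6.** *Let $M$ be a symmetric nonnegative matrix with row sums at most $1$. Suppose that all its principal submatrices with at most $k$ rows have norm at most $\sigma$. Then for all index sets $S,S'$ and all $j\ge0$,*
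$$\mathbf 1_{S'}^\top M^j\mathbf 1_S\le\sigma^j\sqrt{|S||S'|}+2|S||S'|/k.$$

**Proof.** Put $a=2|S|/k$, and let $g_j=\max\{M^j\mathbf 1_S-a,0\}$ coordinatewise. Since $\|M^j\mathbf 1_S\|_1\le|S|$, the support of $g_j$ has size at most $k/2$. Also $g_{j+1}\le Mg_j$ coordinatewise. Hence
$$\|g_{j+1}\|^2\le g_{j+1}^\top Mg_j\le\sigma\|g_{j+1}\|\|g_j\|.$$
So $\|g_j\|\le\sigma^j\sqrt{|S|}$, and the lemma follows from $M^j\mathbf 1_S\le g_j+a$. ∎

Let $F$ be a graph with $V(F)\subseteq V(G)$. A *routing* of $F$ assigns to each edge $xy$ a walk in $G$ from $x$ to $y$ with $2\tau$ steps, some of which may stay put. The midpoint splits this walk into two *halves* and belongs to both. The half that starts at $x$ has *home* $x$, and the other has home $y$. Two distinct edges *clash* if a half of one and a half of the other have different homes and a common vertex.

**Lemma 7.** *Let $G$ be connected, and let $F$ have minimum degree at least $2$ and a routing without clashes. Then $V(G)$ can be partitioned into connected cells $C_x$, $x\in V(F)$, such that $G$ has an edge between $C_x$ and $C_y$ whenever $xy\in E(F)$. If every vertex is within distance $\tau$ of $V(F)$, then $C_x$ lies within distance $2\tau$ of $x$.*

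**Proof.** Orient the edges of $F$ arbitrarily. For an edge from $x$ to $y$, keep the whole half with home $y$. Keep the half with home $x$ only up to just before its first visit to the other half.

This initial segment is nonempty. Indeed, $x$ lies on a half with home $x$ of another edge, so it cannot lie on our half with home $y$.

Let $B_x$ be the union of the kept pieces with home $x$. These sets are connected and pairwise disjoint, and $B_x$ is adjacent to $B_y$ for every edge $xy$. Extend them to a partition by a simultaneous breadth-first search. ∎

Given such cells, fix a spanning tree of each cell, and fix one edge between $C_x$ and $C_y$ for each $xy\in E(F)$. For a spanning subgraph $F'$ of $F$, let $U(F')$ consist of all the trees and the edges representing $E(F')$. It has the same cycle rank as $F'$.

The edges between cells on a cycle of $U(F')$ represent a nonempty subgraph of $F'$ with even degrees. Such a subgraph decomposes into cycles. Hence:

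> $(*)$ A cycle of $U(F')$ that meets $C_x$ contains the representatives of all edges of some cycle of $F'$ through $x$.

### 4.2 A Locally Sparse Minor of Linear Size

**Lemma 8.** *For every integer $\Lambda\ge8$ there is $c\in(0,1)$ such that the following holds with $\alpha=c(\epsilon/d)^5$. Suppose that $G$ satisfies (2) and has $n>K\ge1/\alpha$ vertices. Then there is a graph $F$, routed in $G$ without clashes, such that:*

1. *$F$ has at least $\alpha n$ vertices;*
2. *all degrees of $F$ are between $\Lambda/4$ and $100\Lambda$;*
3. *every set of $j$ vertices of $F$, with $1\le j\le\alpha K$, spans fewer than $2j$ edges.*

**Proof.** Let $P=P_G$, and let $f$ be a vector supported on at most $K/2$ vertices. Applying (2) to the level sets of $f^2$, and then Cauchy–Schwarz, gives
$$\tfrac\epsilon2\|f\|^2\le\sum_{uv\in E}|f(u)^2-f(v)^2|\le\sqrt{f^\top L_Gf}\cdot\sqrt{2d}\,\|f\|.$$
So Lemma 6 applies to $P$ with $k=K/2$ and $\sigma=1-\epsilon^2/(16d^2)$. Put
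$$\beta=\frac1{900\Lambda\tau^2},\qquad\xi=\frac{\beta}{10^5\Lambda^2},$$
where $\tau$ is the least positive integer for which $\sigma^\tau\le\xi/2$. Then $\tau=O((d/\epsilon)^2\log(d\Lambda/\epsilon))$, so we can choose $c$ such that $\alpha\le\xi/8$. For $s\ge\tau$ and $|S|\le\alpha K$, Lemma 6 gives
$$P^s(x,y)\le\xi,\qquad\sum_{x,y\in S}P^s(x,y)\le\xi|S|.\tag{3}$$

Make each vertex a *terminal* independently with probability $\beta$. Join each pair of distinct terminals $x,y$ by a *link*, independently, with probability $\Lambda P^{2\tau}(x,y)/\beta$. This is at most $1$ by (3). Route each link by an independent lazy walk of $2\tau$ steps, conditioned on its ends.

Put $\mu=\beta\Lambda n$. The expected number of links is between $0.49\mu$ and $\mu/2$. We delete links in three steps, each defined with respect to the original set of links.

**First step: large degrees.** Delete every link with an end of degree greater than $100\Lambda$. Given that a link is present, the expected number of other links at either one of its ends is at most $\Lambda$. So it is deleted with probability at most $1/50$, and the expected loss is at most $\mu/100$.

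**Second step: clashes.** Delete one link from each clashing pair. A route has at most $3\tau$ positions.

The expected number of oriented links that occupy a given vertex at a given position is at most $\beta\Lambda$. Links with four distinct ends are independent. Thus the expected number of clashing pairs of this kind is at most $n(3\tau\beta\Lambda)^2=\mu/100$.

Two links with a common end form a walk of $4\tau$ steps. A given walk arises in this way with probability at most $\beta\Lambda^2$ times the product of its transition probabilities. A clash means that two positions at least $\tau$ apart, one on each link, carry the same vertex. For fixed positions at distance $s\ge\tau$, these products sum to $\operatorname{tr}P^s\le\xi n$. The expected number of such pairs is therefore at most $9\tau^2\beta\Lambda^2\xi n\le\mu/100$.

**Third step: dense sets.** Call a set of $j\le\alpha K$ terminals *dense* if it is connected by links and spans at least $2j$ links. Delete all remaining links inside dense sets.

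A dense set contains a spanning tree and at least $j$ further links. There are at most $4^j$ shapes of rooted trees on $j$ vertices, and the expected number of copies of each is at most $\beta n\Lambda^{j-1}$. Given a copy, the other links on its vertices are independent. By (3), their expected number is at most $\Lambda\xi j/\beta$. So at least $j$ of them are present with probability at most $(\Lambda\xi j/\beta)^j/j!\le(e\Lambda\xi/\beta)^j$.

After the first step, a set of size $j$ contains at most $100\Lambda j$ links. The expected loss is thus at most
$$100\beta n\sum_{j\ge1}j\,(4e\Lambda^2\xi/\beta)^j\le\mu/100.$$

Now consider the number of remaining links, minus $\Lambda/4$ times the number of terminals. Its expectation is at least $(0.49-0.04-0.25)\mu=\mu/5$. Fix an outcome that attains at least this value. Repeatedly delete terminals of degree less than $\Lambda/4$, which does not decrease the quantity. The resulting graph $F$ has at least $\mu/5$ edges, and hence at least $\beta n/250\ge\alpha n$ vertices.

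Items 1 and 2 follow. If a set violated item 3, one of its components would be dense, and the links of that component would have been deleted. ∎

### 4.3 Cycles in a Random Subgraph of the Minor

Let $F$ be given by Lemma 8, and put
$$N=|V(F)|,\qquad k=\alpha K,\qquad\Delta=100\Lambda,\qquad\theta=2\sqrt{3/\Delta},\qquad\lambda=3200.$$
We fix $\Lambda$, as a function of $\delta$ alone, so large that
$$\lambda\theta\le\tfrac12,\qquad 2\Delta(\lambda\theta)^3\le\tfrac1{200},\qquad\lambda^2\le\theta^{-\delta}.$$
Let $r$ be the least positive integer with $\theta^r\le1/k$. Then $\lambda^{2r}\le\lambda^2k^\delta$. Call a cycle *short* if its length is at most $2r$, and *long* otherwise.

Every subgraph of $F$ with at most $k$ vertices has a vertex of degree at most $3$. Such a subgraph can therefore be oriented with out-degrees at most $3$. Its adjacency matrix is then $B+B^\top$, where $B$ has row sums at most $3$ and column sums at most $\Delta$. So its norm is at most $2\sqrt{3\Delta}$. Lemma 6, applied to the adjacency matrix of $F$ divided by $\Delta$, gives
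$$\#\{\text{walks of length } j \text{ from } x \text{ to } y \text{ in } F\}\le\Delta^j(\theta^j+2/k).\tag{4}$$

Let each vertex of $F$ independently choose a uniform set of four incident edges, and let $F^*$ consist of all chosen edges. Since $F^*$ has minimum degree at least $4$, item 3 of Lemma 8 shows that *every component of $F^*$ has more than $k$ vertices*.

For any $j$ given edges, summing over which end chooses each edge shows that
$$\Pr[\text{all } j \text{ edges are in } F^*]\le2^j(16/\Lambda)^j=(\lambda/\Delta)^j.\tag{5}$$
To *open* a vertex of $F$ is to learn its four choices.

**Lemma 9.**

1. *If $k$ is sufficiently large in terms of $\delta$, then each vertex lies on a short cycle of $F^*$ with probability at most $1/(100\Delta)$.*
2. *If an adaptive procedure opens at most $Q$ vertices, then the opened vertices contain a long cycle of $F^*$ with probability at most $3\Delta\lambda^2Q^2k^{\delta-1}$.*

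**Proof.** By (4) and (5), the first probability is at most
$$\sum_{j=3}^{2r}\lambda^j(\theta^j+2/k)\le2(\lambda\theta)^3+4\lambda^2k^{\delta-1}.$$

For the second item, suppose that all vertices of a long cycle are opened, one at a time. After the first of them is opened, the cycle has an arc of at least $2r$ unopened vertices. Let $x$ be the vertex whose opening destroys the last such arc. It splits a maximal unopened arc into two arcs with at most $2r-1$ vertices each, and one of them has $a\ge r$ vertices.

Thus, just before $x$ is opened, $F^*$ contains a path of length $a+1$ from $x$ to an opened vertex $y$, with $r\le a\le 2r-1$. All vertices of this path other than $y$ are unopened.

Condition on the history up to the moment when the procedure selects its next vertex $x$. The choices of unopened vertices still have their original distribution. So (5) applies to the first $a$ edges of any such path. A union bound over the $Q$ moments, the vertices $y$, the lengths and the paths gives
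$$Q^2\sum_{a=r}^{2r-1}(\lambda/\Delta)^a\,\Delta^{a+1}\cdot\frac3k\le\frac{3\Delta Q^2\lambda^{2r}}k\le3\Delta\lambda^2Q^2k^{\delta-1}.\qquad∎$$

### 4.4 The Hard Distribution

In all the inputs below, neighbors are listed in increasing order. We regard the two ends of the queried edge as probed vertices.

**Claim 10.** *Suppose that an LSSG algorithm for a subgraph-closed family rejects an edge $e$ of a connected member $X$. Then $X$ has a cycle through $e$ in which every edge has a probed end.*

**Proof.** Otherwise, $e$ is a bridge of the spanning subgraph formed by the edges with a probed end. Add edges of $X$ between distinct components of this subgraph until it is connected. The result belongs to the family, gives the same answers to the probes, and still has $e$ as a bridge. With the same random string, the algorithm disconnects it. ∎

**Proof of Theorem 7.** Suppose that $q+1<\epsilon'K^{1/2-\delta}$. Then $K>(\epsilon')^{-2}$. By taking $c_\delta$ small, we may therefore assume that $\epsilon k=\epsilon\alpha K$ exceeds any given function of $\delta$.

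Replace $G$ by the subgraph from Lemma 5, which is connected, and let $n$ be its number of vertices. Take $F$ from Lemma 8 and its cells from Lemma 7. Put $U=U(F^*)$.

The graph $U$ may be disconnected, but each of its components has more than $k$ vertices. If it is disconnected, contract these components in $G$. By (2), every cut of the resulting multigraph has at least $\epsilon k/2$ edges. Theorem 4 supplies $\lfloor\epsilon k/4\rfloor$ edge-disjoint spanning trees. Add a uniformly random one of them to $U$.

Call the resulting connected spanning subgraph $U^+$, with $U^+=U$ if $U$ is connected. This is the input to the algorithm. Probabilities below are over both the input and the random string.

Call an edge of $U$ *clean* if neither end lies in a cell $C_x$ with $x$ on a short cycle of $F^*$. Fix $e\in E(G)$. We bound the probability that $e$ is clean and rejected.

Check whether $e\in U$, and if so run the algorithm on the query $e$ for at most $q$ probes, answering them according to $U$. A probe in $C_x$ can be answered by opening $x$ and its neighbors in $F$. This simulation opens at most $Q=(\Delta+1)(q+2)$ vertices.

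Given $U$ and the random string, an added edge touches a probed vertex with probability at most $(q+2)d/\lfloor\epsilon k/4\rfloor$. If none does, the run on $U^+$ is the simulated run. If in addition $e$ is rejected, the cycle from Claim 10 lies in $U$ and meets only cells of opened vertices. If $e$ is also clean, then by $(*)$ the opened vertices contain a long cycle of $F^*$.

By Lemma 9, the probability that $e$ is clean and rejected is therefore at most
$$3\Delta\lambda^2Q^2k^{\delta-1}+\frac{(q+2)d}{\lfloor\epsilon k/4\rfloor}=O_\delta\!\left(\frac{(\epsilon')^2d}{\epsilon\alpha}\right).$$
For small $c_\delta$ this is at most $\alpha/(100d)$. So the expected number of rejected clean edges is at most $N/100$. By Lemma 9 again, the expected number of edges of $F^*$ that touch a short cycle is at most $N/100$. With probability at least $0.9$, both numbers are at most $N/4$.

Since $F^*$ has at least $2N$ edges, the clean edges then form a graph of cycle rank at least $2N-N/4-N=3N/4$. The output has cycle rank at least $N/2$, and so
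$$|E'|\ge n-1+N/2\ge n+\alpha n/4\ge(1+\epsilon')n.$$
Hence the algorithm fails with probability at least $0.9$ on some fixed input, a contradiction. ∎

**Proof of Theorem 1.** For the upper bound, apply Theorem 6 with $\delta/2$ in place of $\delta$ and with $K=\max\{2,K_{\mathcal C}(\epsilon')\}$. For the lower bound, apply Theorem 7 to every real $K<K_{\mathcal C}(\epsilon)$. ∎

**Proof of Corollary 2.** Theorem 1 shows that (a) and (c) are equivalent. If (c) holds, a spanning tree of each part, together with the deleted edges, is a spanner of stretch at most $K_{\mathcal C}(\epsilon)$. This gives (b).

Suppose that $K_{\mathcal C}(\epsilon)=\infty$, and carry out the construction above with $\delta=1/4$ and $K$ arbitrarily large. For some $F^*$, the clean edges have cycle rank at least $3N/4$. By $(*)$, they have girth greater than $2r$. Adding bridges gives a connected member of $\mathcal C$ with at least $(1+\epsilon')n$ edges and girth greater than $2r$. Deleting any edge of it causes stretch at least $2r$. Since $r\to\infty$ with $K$, condition (b) fails.

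For the second item, Theorem 1 shows that $q_{\mathcal C}$ is polynomially bounded if and only if $K_{\mathcal C}$ is. If $K_{\mathcal C}(\epsilon)=O(\epsilon^{-b})$, then a suitable $\epsilon=\Theta(n^{-1/b})$ yields a separator of size $O(n^{1-1/b})$.

Conversely, apply separators of size $O(n^{1-a})$ recursively until all parts have size at most $K$. Splitting a part of size $s$ costs $O(ds^{-a})$ edges per vertex, and the sizes decrease geometrically. In total $O(dnK^{-a})$ edges are deleted, so $K_{\mathcal C}(\epsilon)=O((d/\epsilon)^{1/a})$. ∎

## 5 Spanning Expanders of Logarithmic Girth

The deletions in Lemma 8 may leave large regions of $G$ without terminals. The cells covering such regions would spoil the expansion, so here we avoid deletions altogether.

Let $G$ be as in Theorem 3, and put $P=P_G$ and $\sigma=1-h^2/(4d^2)$. By Cheeger's inequality, $P^s$ differs from the matrix with all entries $1/n$ by a matrix of norm at most $\sigma^s$.

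We choose a large absolute constant $b\ge10$, and then an integer $\tau$ that is large in terms of $b,d,h,\epsilon$. We may assume that $n$ is large in terms of all of these, since for bounded $n$ a spanning tree proves the theorem.

### 5.1 The Terminals

Let $\rho$ be the least positive integer with $\sigma^\rho\le\tau^{-3}$. Put $\beta=d^{-2\rho-1}/20$ and $\zeta=2\tau^{-3}$. Since $\rho=\Theta(\log\tau)$, the density $\beta$ tends to zero as $\tau$ grows, but only polynomially.

**Lemma 11.** *There is a set $T$ of vertices, at pairwise distances greater than $2\rho$, such that for every vertex $v$,*
$$0.9\beta\le(P^s\mathbf 1_T)(v)\le1.1\beta\qquad(s\ge\tau),\tag{6}$$
$$\sum_{z\in T:\ \mathrm{dist}(v,z)>\rho}P^s(v,z)\le\zeta\qquad(s\ge0).\tag{7}$$

**Proof.** Mark each vertex independently with probability $\beta$. Let $T$ consist of the marked vertices that have no other marked vertex within distance $2\rho$. Each vertex is in $T$ with probability between $0.95\beta$ and $\beta$.

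Color the vertices with $\chi=d^{4\rho+1}$ colors, so that vertices of the same color are more than $4\rho$ apart. Within a color class, the events of membership in $T$ are independent. Also $\sum_xP^\tau(v,x)^2=P^{2\tau}(v,v)\le2\sigma^{2\tau}$. Apply Hoeffding's inequality to each class, with deviation $\beta/(20\chi)$. It follows that (6) fails for a given $v$ and $s=\tau$ with probability at most
$$2\chi\exp\!\big(-(\beta/20\chi)^2\sigma^{-2\tau}\big).$$
This is doubly exponentially small in $\tau$.

Each failure event involves at most $D_0=d^{\tau+2\rho+1}$ marks, and each mark is involved in at most $D_0$ events. Theorem 5 with $\eta=1/D_0$ gives (6) for $s=\tau$. Larger $s$ follow by averaging.

The sum in (7) vanishes for $s\le\rho$. For $s>\rho$ it is at most $\max_u(P^\rho\mathbf 1_T)(u)$. A ball of radius $\rho$ contains at most one vertex of $T$, so this maximum is at most $\sigma^\rho+1/n\le\zeta$. ∎

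### 5.2 The Links

From each $x\in T$ draw $b$ independent *links*. Each is a lazy walk of $2\tau$ steps from $x$, conditioned to end in $T$. The links define a routed multigraph $F$ on $T$.

By (6), a link from $x$ ends at $y$ with probability at most
$$M(x,y)=P^{2\tau}(x,y)/(0.9\beta).$$
The symmetric matrix $M$, indexed by $T$, has row sums at most $11/9$. Averaging (6) gives $0.9\beta n\le|T|\le1.1\beta n$. So the principal submatrix of $M$ on a set $S$ has norm at most
$$\kappa+\frac{11|S|}{9|T|},\qquad\text{where }\kappa=\frac{\sigma^{2\tau}}{0.9\beta}.\tag{8}$$
Note that $\kappa\to0$ as $\tau\to\infty$.

**Lemma 12.** *With positive probability, $F$ is simple, has no clashes, has girth greater than $g=\frac12\log_{8b}n$, and has expansion at least $1$.*

**Proof.** We apply Theorem 5 with the links as variables and with $\eta=1/60$. There are three kinds of events. Fix a link, starting at $x$. It suffices to show that each kind contributes at most $1/400$ to the sum for this link.

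**Clashes.** For each pair of links, take the event that they clash. Fix $z\in T$, a vertex $v$ and $0\le a\le\tau$. By (6), the expected number of halves with home $z$ that are at $v$ at $a$ steps from home is at most $4bP^a(z,v)$. Outgoing and incoming links each contribute at most half of this bound.

Fix offsets $a,a'\le\tau$ from home, on our link and on the other link respectively. The first half of our link is at $v$ with probability at most $2P^a(x,v)$. By (7), its expected number of clashes at these offsets is at most
$$8b\sum_{z\in T\setminus\{x\}}P^{a+a'}(x,z)\le8b\zeta.$$
For the second half, the expected number is at most
$$\frac{4b}{0.9\beta}\sum_vP^{2\tau-a}(x,v)\sum_{z\ne z'\in T}P^a(v,z)P^{a'}(v,z').$$
One of $z,z'$ is farther than $\rho$ from $v$. So by (7), the inner sum is at most $\zeta\,(P^a\mathbf 1_T+P^{a'}\mathbf 1_T)(v)$. By (6), the whole expression is then at most $10b\zeta$.

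Summing over the offsets, clashes contribute $O(b\tau^2\zeta)=O(b/\tau)$.

**Short cycles.** For $1\le j\le g$, take every event stating that $j$ specified links have specified ends which form a cycle. Loops and parallel pairs count as cycles. The events of length $j$ that involve our link have total probability at most $(2b)^jM^j(x,x)$.

By (8), Lemma 6 applies to $M/2$ with size bound $\kappa|T|$ and norm bound $2\kappa$. The contribution is therefore at most
$$\sum_{1\le j\le g}(8b)^j\Big((2\kappa)^j+\frac2{\kappa|T|}\Big)\le\sum_{j\ge1}(16b\kappa)^j+\frac{4\sqrt n}{\kappa|T|}.$$
This is small when $\tau$, and then $n$, is large.

**Sets that do not expand.** Specify a set $S\subseteq T$ of size $j\le|T|/2$, a spanning tree on $S$, and a distinct link for each tree edge. Take the event that these links form the tree, and that at least $0.8bj$ of the other links starting in $S$ end in $S$. It involves $bj$ variables.

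By (8), the expected number of those other links that end in $S$ is at most $2bj/3$. By Hoeffding's inequality, the event has probability at most $e^{-bj/30}$ times the product of $M$ over the tree edges.

Sum these products over all specifications with $x\in S$. There are at most $4^j$ rooted tree shapes and at most $2b$ links for each edge, and the row sums of $M$ are below $2$. So the sum is at most $(16b)^j$. The contribution is at most $\sum_{j\ge1}(16b\,e^{-b/60})^j$, which is small for large $b$.

Suppose now that no event occurs. Every connected set of $j\le|T|/2$ terminals has at least $0.2bj-j\ge j$ outgoing links. The same bound for an arbitrary set follows by summing over its components. ∎

**Proof of Theorem 3.** Take $F$ from Lemma 12. By (6), every vertex is within distance $\tau$ of $T$. So Lemma 7 gives cells of size at most $D=d^{2\tau+1}$.

The spanning subgraph $U(F)$ has girth greater than $g$, by $(*)$. It has at most $n+b|T|$ edges, which is less than $(1+\epsilon)n$ for large $\tau$.

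Let $X$ be a set of at most $n/2$ vertices, and suppose that $m$ edges of $U(F)$ leave it. Say that $a$ cells lie inside $X$, that $a'$ cells lie outside it, and that $s$ cells are split. Every split cell contains a cut edge, so $s\le m$.

At least $\min\{a,a'\}$ edges of $F$ leave the set of cells inside $X$. The representative of each such edge either leaves $X$ or ends in a split cell. Hence $\min\{a,a'\}\le m+sdD$, and
$$|X|\le D\,(s+\min\{a,a'\})\le D(dD+2)\,m.$$
Thus $U(F)$ has expansion at least $1/(D(dD+2))$, which depends only on $d$, $h$ and $\epsilon$. ∎
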